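\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=magenta,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\bits}{\{0,1\}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Range}{\mathrm{Range}}
\newcommand{\Avoid}{\textnormal{\textsc{Avoid}}}
\newcommand{\fail}{\mathrm{fail}}

\title{Proof Complexity Generators from Demi-Bits in One Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generator $G:\bits^n\to\bits^N$ is a \emph{demi-bits generator} against a proof system if ``$y\notin\Range(G)$'' is hard to prove for an $\eps$ fraction of all $y$, and a \emph{proof complexity generator} if it is hard to prove for every $y$. Li, Ren, and Zhong showed that $m$ randomly chosen output bits of a demi-bits generator form a proof complexity generator, except with probability $4m\log(1/\eps)/N$. Their proof combines Pajor's Lemma, the Kruskal--Katona theorem, and an entropy estimate. A lemma of Korten offers a shorter route, which still starts from Pajor's Lemma and then compares three distributions on subsets.

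We prove the theorem by one elementary induction, carried out directly on subsets of size $m$. It uses no result from extremal set theory, no change of distribution, and no tail bound. The error bound is $2m\log(2/\eps)/N$, which implies the stated bound of Li, Ren, and Zhong and holds without their restrictions on $m$ and $\eps$.
\end{abstract}

\section{Introduction}

In the \emph{Range Avoidance} problem ($\Avoid$)~\cite{KKMP21}, we receive a circuit $G:\bits^n\to\bits^N$ with $N>n$ and must name a string that $G$ never outputs. A random string is usually a correct answer, but certifying an answer appears to be much harder. \emph{Demi-bits generators}~\cite{Rud97} and \emph{proof complexity generators}~\cite{ABRW04,Kra01} express this difficulty in two strengths: for the former, many answers have no short certificate, and for the latter, no answer has one.

\subsection{From Demi-Bits to Proof Complexity Generators}

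Ilango~\cite{Ila25} and Ren, Wang, and Zhong~\cite{RWZ26} converted the weaker object into the stronger one, using random shifts and pairwise independent hashing, respectively. Both conversions add gates to the circuit. Li, Ren, and Zhong~\cite{LRZ26} discovered that it is enough to discard output bits. Write $G|_I$ for the generator that keeps only the outputs indexed by $I\subseteq[N]$.

\begin{theorem}[{\cite[Theorem 4.12]{LRZ26}}; Informal]\label{thm:lrz}
Let $2^{-o(N)}<\eps\le 1/2$ and $n<m<N/(10\log(1/\eps))$. Suppose that a well-behaved proof system $\calP$ has no short proof of ``$y\notin\Range(G)$'' for an $\eps$ fraction of $y\in\bits^N$. Then for a random $I\subseteq[N]$ of size $m$, with probability at least $1-4m\log(1/\eps)/N$, $G|_I$ is a proof complexity generator against $\calP$.
\end{theorem}

A set $H\subseteq\bits^N$ \emph{shatters} $I$ if every pattern in $\bits^I$ extends to a member of $H$. As observed in~\cite{LRZ26}, $G|_I$ is a proof complexity generator whenever the set of hard strings $y$ shatters $I$. All the work therefore lies in showing that \emph{a dense subset of the cube shatters most $m$-sets}.

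\paragraph{Earlier proofs.} The proofs of this statement that we know all begin with Pajor's Lemma~\cite{Paj85}, which says that $H$ shatters at least $|H|$ sets. That count mostly concerns sets of size about $N/2$, so it must then be transported to size $m$.
\begin{itemize}
\item Li, Ren, and Zhong~\cite[Theorem 3.3]{LRZ26} use Lov\'asz's form of the Kruskal--Katona theorem for the sets of size at least $m$, and an entropy bound for the smaller sets. (The combination of Pajor's Lemma with Kruskal--Katona also appears in~\cite{ASZ24}.)
\item G\"o\"os, Riazanov, Sofronova, and Sokolov~\cite[Lemma 9]{GRSS23} had obtained a shattering lemma with a weaker error bound, using Pajor's Lemma and Shearer's inequality.
\item Korten~\cite[Lemma 3]{Kor26} has the simplest earlier argument we are aware of. He includes each coordinate independently with probability $r$, and compares a union of about $1/(2r)$ such samples with a uniformly random subset. To reach Theorem~\ref{thm:lrz} from his lemma, one needs a third step: coupling the independent sample with an $m$-set, using a bound on the lower tail of the binomial distribution.
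\end{itemize}

\subsection{Our Results}

We show that the transport can be skipped, together with the count being transported. The desired bound is its own induction hypothesis.

\begin{theorem}[Restatement of Theorem~\ref{thm:shatter}]\label{thm:intro}
If $H\subseteq\bits^N$ has density $\eps>0$, then the fraction of $m$-subsets of $[N]$ that $H$ does not shatter is at most $2m\log(2/\eps)/N$.
\end{theorem}

\begin{proof}[Proof Idea]
Remove the last coordinate. If it is outside $I$, we may pass to the strings with \emph{some} extension in $H$, and the density goes up by a factor $1+t$. If it is inside $I$, we pass to the strings with \emph{both} extensions in $H$, and the density goes down by a factor $1-t$. For small $t$ the gain outweighs the loss, since the coordinate is usually outside $I$. For large $t$ we give up on all sets containing the coordinate, and the gain pays for them.
\end{proof}

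For $\eps\le1/2$ we have $2\log(2/\eps)\le4\log(1/\eps)$, so Theorem~\ref{thm:lrz} follows with its stated constant. The formal statement is Theorem~\ref{thm:main}. The introduction of~\cite{LRZ26} also gives a version in which $I$ is uniform among all subsets of $[N]$ (their Theorem 1.8). We include that version too; its two-line proof is the classical one.

\paragraph{What is borrowed.} The reduction to shattering and the language of disperser families are from~\cite{LRZ26}. The ``some extension/both extensions'' split is the usual inductive step for the Sauer--Shelah Lemma~\cite{Sau72,She72} and for Pajor's Lemma; see also~\cite{ARS02}. Trading the gain of a union against the loss of an intersection is in the spirit of Frankl and R\"odl~\cite{FR87}, and Korten~\cite{Kor26} develops an analytic analogue of Pajor's induction for another purpose. Our contribution is the induction hypothesis that makes this split work at a fixed size $m$. The order of magnitude of the bound is not new.

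\section{Preliminaries}

We write $\log$ for the base-$2$ logarithm and $[N]=\{1,\dots,N\}$. Note that the empty set of coordinates is shattered by $H$ exactly when $H\neq\emptyset$.

\subsection{Proof Complexity}

We view a proof system $\calP$ as a system for refuting CNFs. For a circuit $G:\bits^n\to\bits^N$ and $y\in\bits^N$, let $\tau(G,y)$ be a CNF expressing $G(x)=y$. A proof of ``$y\notin\Range(G)$'' is a refutation of $\tau(G,y)$. As in~\cite[Fact 4.11]{LRZ26}, we allow any encoding for which, as sets of clauses,
\begin{equation}\label{eq:encoding}
\tau(G|_I,\,y|_I)\subseteq\tau(G,y)\qquad\text{for all } I\subseteq[N].
\end{equation}
For example, take the defining clauses of each gate and one unit clause for each output. Discarding outputs then only discards clauses.

\begin{definition}[{\cite[Definition 4.10]{LRZ26}}]
$\calP$ is \emph{well-behaved}, with polynomial $p$, if whenever a CNF has a $\calP$-refutation of length at most $\ell$, every CNF containing its clauses has one of length at most $p(\ell)$.
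\end{definition}

\subsection{Generators}

\begin{definition}
Let $G:\bits^n\to\bits^N$ with $N>n$. Call $y$ \emph{$\ell$-hard} for $G$ if $\tau(G,y)$ has no $\calP$-refutation of length at most $\ell$. Against $\calP$-proofs of length $\ell$, we say that $G$ is
\begin{itemize}
\item a \emph{$(1-\eps)$-secure demi-bits generator} if at least $\eps2^N$ strings are $\ell$-hard;
\item a \emph{proof complexity generator} if all $2^N$ strings are $\ell$-hard.
\end{itemize}
\end{definition}

\section{Random Projections}

For $N\ge1$ and $H\subseteq\bits^N$, define subsets of $\bits^{N-1}$ by
\[
U:=\{x: x0\in H\text{ or }x1\in H\},\qquad V:=\{x: x0\in H\text{ and }x1\in H\}.
\]

\begin{fact}\label{fact:split}
We have $V\subseteq U$ and $|U|+|V|=|H|$. For $J\subseteq[N-1]$, if $U$ shatters $J$ then $H$ shatters $J$, and if $V$ shatters $J$ then $H$ shatters $J\cup\{N\}$.
\end{fact}
\begin{proof}
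Each $x$ is counted in $|U|+|V|$ once for each of its extensions in $H$. A string of $U$ extends into $H$ by some last bit, and a string of $V$ does so by whichever last bit we prescribe.
\end{proof}

Let $\fail(H,m)$ be the probability that $H$ does not shatter a uniformly random $m$-subset of its coordinates.

\begin{theorem}\label{thm:shatter}
Let $N\ge1$ and $0\le m\le N$. Let $H\subseteq\bits^N$ be nonempty, and put $D:=\log(2^{N+1}/|H|)\ge1$. Then
\[
\fail(H,m)\le \frac{2mD}{N}.
\]
\end{theorem}
\begin{proof}
We use induction on $N$. If $m=0$ the left side is $0$, and if $m\ge N/2$ the right side is at least $1$. This covers $N=1$, and lets us assume $1\le m<N/2$. Set $q:=\frac{m-1}{N-1}\in[0,\frac12)$.

By Fact~\ref{fact:split}, $|U|=(1+t)|H|/2$ and $|V|=(1-t)|H|/2$ for some $t\in[0,1]$. So the parameter $D$ becomes $D-\log(1+t)$ for $U$, and $D-\log(1-t)$ for $V$ if $t<1$. Condition on whether the random set contains $N$. Fact~\ref{fact:split} and the induction hypothesis for $U$ give
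\begin{align*}
\fail(H,m)&\le\frac mN\,\fail(V,m-1)+\frac{N-m}{N}\,\fail(U,m)\\
&\le\frac mN\Bigl[\fail(V,m-1)+2(1-q)\bigl(D-\log(1+t)\bigr)\Bigr],
\end{align*}
where we used $\frac{N-m}{N-1}=1-q$. The bracket is at most $2D$, as required, provided that
\begin{equation}\label{eq:goal}
\fail(V,m-1)\le 2qD+2(1-q)\log(1+t).
\end{equation}
\begin{description}
\item[Case $t\ge1-2q$.] Since $D\ge1$, $2(1-q)\ge1$, and $\log(1+t)\ge t$ on $[0,1]$, the right side of~\eqref{eq:goal} is at least $2q+t\ge1$.
\item[Case $t<1-2q$.] Now $V\ne\emptyset$, so $\fail(V,m-1)\le2qD-2q\log(1-t)$ by induction. This implies~\eqref{eq:goal}, because $\ln x\ge1-1/x$ gives
\[
(1-q)\ln(1+t)+q\ln(1-t)\ \ge\ \frac{(1-q)t}{1+t}-\frac{qt}{1-t}\ =\ \frac{t(1-2q-t)}{1-t^2}\ \ge\ 0.\qedhere
\]
\end{description}
\end{proof}

\begin{remark}[Tightness]
If $H$ is a subcube with $\Delta$ fixed coordinates, then $D=\Delta+1$ and $\fail(H,m)\ge1-e^{-m\Delta/N}$, so the bound has the right order. The factor $2$ cannot be lowered in general. Take $m=\lceil N/2+N^{2/3}\rceil$ and let $H$ consist of the strings of weight less than $m$. Then $\fail(H,m)=1$, while $2mD/N=1+o(1)$.
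\end{remark}

Following~\cite{LRZ26}, call a distribution over maps $f:\bits^N\to\bits^m$ a \emph{$(k,\delta)$ zero-error disperser family} if, for each source of min-entropy at least $k$, with probability at least $1-\delta$ the map $f$ sends the support of the source onto $\bits^m$. Applying Theorem~\ref{thm:shatter} to that support gives the following.

\begin{corollary}
For all $m\le N$ and $\Delta\ge0$, projection onto a random $m$-set is an $(N-\Delta,\ 2m(\Delta+1)/N)$ zero-error disperser family.
\end{corollary}

For $\Delta\ge1$ this contains~\cite[Theorem 3.3]{LRZ26}, without the conditions $m\le0.4N$ and $\Delta\le o(N)$. Our bound is also linear in $m$, so averaging over $m$ gives error at most $2r(\Delta+1)$ when coordinates are sampled independently with probability $r$. For $\Delta\ge1$ this recovers Korten's bound of $4r\Delta$.

The next lemma is needed only for the version in which the size of $I$ is not prescribed.

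\begin{lemma}[{Pajor~\cite{Paj85}}]\label{lem:pajor}
The number $s(H)$ of sets shattered by $H\subseteq\bits^N$ is at least $|H|$.
\end{lemma}
\begin{proof}
For $N=0$ we have $s(H)=|H|$. For $N\ge1$, Fact~\ref{fact:split} and induction give $s(H)\ge s(U)+s(V)\ge|U|+|V|=|H|$.
\end{proof}

\section{Proof Complexity Generators Inside a Demi-Bits Generator}

\begin{theorem}[Main]\label{thm:main}
Let $\calP$ be well-behaved with polynomial $p$, let $0<\eps\le1$, and let $G:\bits^n\to\bits^N$ be a $(1-\eps)$-secure demi-bits generator against $\calP$-proofs of length $p(\ell)$. Call $I\subseteq[N]$ \emph{good} if $G|_I$ is a proof complexity generator against $\calP$-proofs of length $\ell$. Then:
\begin{itemize}
\item For every $n<m\le N$, a uniformly random $m$-subset of $[N]$ is good with probability at least $1-2m\log(2/\eps)/N$. If $\eps\le1/2$, this is at least $1-4m\log(1/\eps)/N$.
\item A uniformly random subset $I\subseteq[N]$ is good with probability at least $\eps-\Pr[|I|\le n]$.
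\end{itemize}
\end{theorem}
\begin{proof}
Let $H$ be the set of $p(\ell)$-hard strings for $G$, so that $|H|\ge\eps2^N$. We claim that every $I$ with $|I|>n$ that is shattered by $H$ is good. Given $z\in\bits^I$, choose $y\in H$ with $y|_I=z$. By~\eqref{eq:encoding} and well-behavedness, a refutation of $\tau(G|_I,z)$ of length at most $\ell$ would yield a refutation of $\tau(G,y)$ of length at most $p(\ell)$. This is impossible since $y\in H$, so $z$ is $\ell$-hard for $G|_I$.

The first item now follows from Theorem~\ref{thm:shatter}, as $D\le\log(2/\eps)$. The second follows from Lemma~\ref{lem:pajor}.
\end{proof}

The first item contains~\cite[Theorem 4.12]{LRZ26}. In the setting of~\cite[Theorem 1.8]{LRZ26}, where $N=10n$ and $\eps$ is a constant, the second item gives probability $\eps-o(1)$.

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system (Claude).

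\begin{thebibliography}{KKMP21}

\bibitem[ABRW04]{ABRW04} M.~Alekhnovich, E.~Ben-Sasson, A.~Razborov, and A.~Wigderson. Pseudorandom generators in propositional proof complexity. \emph{SIAM J. Comput.} 34, 2004.

\bibitem[ARS02]{ARS02} R.~Anstee, L.~R\'onyai, and A.~Sali. Shattering news. \emph{Graphs Combin.} 18, 2002.

\bibitem[ASZ24]{ASZ24} N.~Alon, V.~Sivashankar, and D.~G.~Zhu. Maximum shattering. arXiv:2409.12945, 2024.

\bibitem[FR87]{FR87} P.~Frankl and V.~R\"odl. Forbidden intersections. \emph{Trans. Amer. Math. Soc.} 300, 1987.

\bibitem[GRSS23]{GRSS23} M.~G\"o\"os, A.~Riazanov, A.~Sofronova, and D.~Sokolov. Top-down lower bounds for depth-four circuits. \emph{FOCS}, 2023. arXiv:2304.02555.

\bibitem[Ila25]{Ila25} R.~Ilango. The oracle derandomization hypothesis is false (and more) assuming no natural proofs. Preprint, 2025.

\bibitem[KKMP21]{KKMP21} R.~Kleinberg, O.~Korten, D.~Mitropolsky, and C.~Papadimitriou. Total functions in the polynomial hierarchy. \emph{ITCS}, 2021.

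\bibitem[Kor26]{Kor26} O.~Korten. Top-down lower bounds for all depths. arXiv:2609.38677, 2026.

\bibitem[Kra01]{Kra01} J.~Kraj\'{\i}\v{c}ek. On the weak pigeonhole principle. \emph{Fund. Math.} 170, 2001.

\bibitem[LRZ26]{LRZ26} X.~Li, H.~Ren, and Y.~Zhong. Many proof complexity generators inside one demi-bits generator. arXiv:2609.23228, 2026.

\bibitem[Paj85]{Paj85} A.~Pajor. \emph{Sous-espaces $\ell_1^n$ des espaces de Banach}. Hermann, 1985.

\bibitem[Rud97]{Rud97} S.~Rudich. Super-bits, demi-bits, and NP/qpoly-natural proofs. \emph{RANDOM}, 1997.

\bibitem[RWZ26]{RWZ26} H.~Ren, Y.~Wang, and Y.~Zhong. Hardness of range avoidance and proof complexity generators from demi-bits. \emph{ITCS}, 2026.

\bibitem[Sau72]{Sau72} N.~Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13, 1972.

\bibitem[She72]{She72} S.~Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41, 1972.

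\end{thebibliography}
\end{document}
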